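\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\e{\varepsilon}
\def\o{\omega}

\title[Vertex-transitive graphs without long geodesic cycles]
{Vertex-transitive graphs of large diameter need not contain long geodesic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a large diameter does not force a finite vertex-transitive graph to contain a long geodesic (isometrically embedded) cycle. There are finite Cayley graphs of arbitrarily large diameter in which all geodesic cycles are shorter than an absolute constant, and the analogous statement holds for cycles that are geodesic up to any prescribed additive error. The examples are directed lamplighter graphs, in which the order of switching the lamps matters. The proof compares the two halves of a cycle and extracts a short closed walk winding around the circle of lamps. We also construct Cayley graphs whose rescaled ultralimits contain no isometric circle, and $4$-regular Cayley graphs of diameter $D$ whose geodesic cycles have length $O(\sqrt D)$.
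\end{abstract}

\section{Introduction}

A finite vertex-transitive graph has no preferred center, so at the scale of its diameter it cannot resemble a tree. It has to contain long cycles, and one may ask how straight these can be made. The straightest are the geodesic cycles, along which the distance between any two vertices equals their distance in the graph. A relaxation allowing an additive error was studied by Benjamini, Hoppen, Ofek, Pra\l at and Wormald \cite{BHOPW}, who showed that almost all pairs of vertices of a random regular graph lie on such an almost geodesic cycle. Graphs whose geodesic cycles have bounded length are the shortcut graphs of Hoda \cite{Ho}.

In this paper we study the \textbf{length of the longest geodesic cycle in a finite vertex-transitive graph} $X$ of diameter $D$. Three known results suggest that it should grow with $D$:
\begin{enumerate}
\item \textbf{Fat triangles.} Benjamini, Finucane and Tessera \cite[Section 4]{BFT} proved that $X$ contains a $(D/8)$-fat geodesic triangle. Malyshev \cite{Ma} proved an analogue for expanders.
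\item \textbf{Induced cycles.} Buci\'c, Hendrey, Mohar, Steiner and Yepremyan \cite[Lemma 2.11]{BHMSY} proved that $X$ contains an induced cycle of length at least $D-17$ if $D\geq 20$.
\item \textbf{Geodesic cycles under a volume bound.} If $X$ has sufficiently few vertices relative to $D$, then it contains a geodesic cycle whose length is a power of $D$ \cite[Section 4]{BFT}. Moreover, if the number of vertices is polynomial in $D$, then rescaled sequences subconverge to Finsler tori \cite[Theorem 1]{BFT}, and these contain isometric circles.
\end{enumerate}
These results leave open what happens without a volume bound. Does every such $X$ contain a geodesic, or almost geodesic, cycle of length comparable to $D$? Does it at least contain one whose length tends to infinity with $D$? We remember the first question as being due to Benjamini, although we cannot point to a printed formulation. We know of no earlier answer to either.

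The aim of this paper is to answer both questions in the negative. In Definition \ref{DefLamp} we introduce \textbf{directed lamplighter graphs}. Their lamps stand on a circle. Lamps can be turned up efficiently only while travelling forward, and turned down efficiently only while travelling backward. The second half of a geodesic cycle has to undo the first half in nearly the same order, so the two halves cannot both be efficient.

Our \textbf{main result} (Theorem \ref{ThmMain} and Corollary \ref{CorMain}) states that for each $e\geq 0$ there are Cayley graphs of arbitrarily large diameter in which every cycle that is geodesic up to an additive error $e$ has length $O((e+1)^3)$. Two further constructions complement it. Theorem \ref{ThmPerm} rules out cycles of length comparable to $D$ even when an error $o(D)$ is allowed. Theorem \ref{ThmFour} shows that the first question also has a negative answer in degree $4$. The second question, restricted to bounded degree, is different; see Remark \ref{RemDeg}.

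The paper is organized as follows. Section 2 fixes the terminology. Section 3 describes how the two halves of a closed sequence of lamp configurations are matched. Section 4 defines directed lamplighter graphs and estimates their metric. Section 5 proves the main result, and Subsections 5.1 and 5.2 treat large errors and bounded degree. All proofs are self-contained.

\section{Preliminaries}

Graphs are finite and connected, and $d$ denotes the path metric on vertices. We write $\ZZ_n=\ZZ/n\ZZ$.

A \textbf{closed walk} of length $L$ is an $L$-periodic sequence $(x_t)_{t\in\ZZ}$ of vertices with $d(x_{t-1},x_t)\leq 1$. In particular, a walk may stand still. \textbf{Step} $t$ is the passage from $x_{t-1}$ to $x_t$, and steps with indices congruent modulo $L$ are identified. The interval $(a,b]$ consists of the steps $a+1,\ldots,b$.

Given an integer $e\geq0$, a closed walk is \textbf{$e$-almost geodesic} if
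$$
d(x_s,x_t)\geq t-s-e \quad\text{whenever } 0\leq t-s\leq L/2 .
$$
Let $\ell_e(X)$ be the largest length of such a walk in $X$. Geodesic cycles are the $0$-almost geodesic closed walks of length at least $3$.

A closed walk of even length $2h$ is \textbf{$\e$-antipodal} if $d(x_t,x_{t+h})\geq h-\e$ for all $t$. Its \textbf{windows} are the intervals $W_t=(t,t+h]$. The windows $W_t$ and $W_{t+h}$ partition the steps and join the same two vertices.

\begin{lemma}\label{LemEven}
Every graph $X$ contains an $(e+1)$-antipodal closed walk of length $2h\geq \ell_e(X)$.
\end{lemma}

\begin{proof}
Take an $e$-almost geodesic closed walk of length $L=\ell_e(X)$. If $L$ is even, it will do. Otherwise insert one stationary step, so that $2h=L+1$. Opposite vertices of the new walk are $h-1$ steps apart on the old one, hence at distance at least $h-1-e$.
\end{proof}

Fix integers $K\geq 3$ and $m\geq1$, and let $N=Km$. For $u,v\in\ZZ_N$ write $u\to v$ if $v-u\in\{1,\ldots,m\}$, and $u\Rightarrow v$ if $u\to v$ or $u=v$. Directed paths and walks in $\ZZ_N$ refer to the arcs $u\to v$. A set $A\subseteq\ZZ_N$ is \textbf{winding} if it contains all vertices of some closed directed walk of positive length.

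\begin{lemma}\label{LemCircle}
The following hold.
\begin{enumerate}
\item A closed directed walk of positive length has at least $K$ arcs.
\item Every subset of $\ZZ_N$ is a disjoint union of at most $K$ directed paths.
\item If $A$ is winding and $u\in\ZZ_N$, then $A$ can be listed as $a_1,\ldots,a_k$ so that $u\Rightarrow a_1\to a_2\to\cdots\to a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed directed walk lifts to an increasing sequence of integers with increments at most $m$. The increments of one period add up to a positive multiple of $Km$, which gives (1). The lift also shows that a winding set meets every set of $m$ consecutive residues. Listing it in cyclic order, starting the search at $u$, gives (3). For (2), cut $\ZZ_N$ into $K$ blocks of $m$ consecutive residues and list the part of the set in each block in increasing order.
\end{proof}

\section{Combinatorial lemmas}

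A geodesic cycle in a hypercube changes each coordinate it uses at two opposite edges. This is classical (compare \cite{Dj}, and \cite{Ho} for cube complexes). In this section we prove a stable version for coordinates with three states.

\textbf{Standing assumptions for this section}:
\begin{enumerate}
\item $V$ is a finite set, whose elements are called lamps;
\item $(f_t)_{t\in\ZZ}$ is a $2h$-periodic sequence of maps $V\to\ZZ_3$, with steps and windows defined as in Section 2;
\item each step $t$ is either \textbf{idle}, meaning $f_t=f_{t-1}$, or changes a single lamp $v(t)$. In the latter case it is an \textbf{up-step} if it adds $1$ and a \textbf{down-step} if it subtracts $1$.
\end{enumerate}

\begin{definition}
The \textbf{waste} of the window $W_t$ is
$$
\o_t=h-|\{v\in V: f_t(v)\neq f_{t+h}(v)\}|.
$$
\end{definition}

Note that $\o_t=\o_{t+h}$. The waste is a sum of non-negative contributions. Each idle step of $W_t$ contributes $1$. A lamp changed $n$ times in $W_t$ contributes $n$ if it returns to its initial state, and $n-1$ otherwise.

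\begin{definition}
A step is \textbf{regular} if it is not idle, its lamp is changed at exactly two of the $2h$ steps, and these two steps are not consecutive. The other step at the same lamp is then its \textbf{twin}.
\end{definition}

Of two twins, one is an up-step and the other a down-step. A window containing both receives a contribution of $2$ from their lamp.

\begin{lemma}\label{LemIrr}
At most $6\o_0+4$ steps are not regular.
\end{lemma}

\begin{proof}
The windows $W_0$ and $W_h$ have total waste $2\o_0$. Each idle step contributes $1$ to it. No lamp is changed exactly once in a period, and a lamp changed $n\geq3$ times contributes at least $n-2\geq n/3$. A lamp changed at exactly two consecutive steps contributes $2$, unless these steps lie in different windows, which happens for at most two lamps. So, with at most four exceptions, the steps that are not regular contribute at least $1/3$ each.
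\end{proof}

\begin{lemma}\label{LemTwin}
Let $I=(a,b]$ with $b-a\leq h$. At most $(\o_a+\o_b)/2$ regular steps of $I$ have their twin outside $I+h$.
\end{lemma}

\begin{proof}
The windows $W_a$ and $W_{b-h}$ both contain $I$, and together they cover all steps outside $I+h$. A pair of twins inside $I$ contributes $2$ to the waste of each of them. A step of $I$ whose twin lies outside $I\cup(I+h)$ contributes $2$ to the waste of one of them. Thus every step in question accounts for $2$ in the sum $\o_a+\o_{b-h}=\o_a+\o_b$.
\end{proof}

\section{Directed lamplighter graphs}

In this section we define our graphs, estimate their metric, and show how a closed walk of small waste produces a closed directed walk in $\ZZ_N$. We keep $K$, $m$ and $N=Km$ from Section 2. Let $\delta_v$ denote the indicator function of $v$.

\begin{definition}\label{DefLamp}
The \textbf{directed lamplighter graph} $\Lambda(K,m)$ has as vertices the pairs $(f,u)$, where $f\colon\ZZ_N\to\ZZ_3$ and $u\in\ZZ_N$. We call $u$ the \textbf{cursor}. There are two kinds of edges:
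\begin{enumerate}
\item a \textbf{move} joins $(f,u)$ to $(f,v)$ whenever $u\neq v$;
\item a \textbf{switch} joins $(f,u)$ to $(f+\delta_v,v)$ whenever $u\Rightarrow v$.
\end{enumerate}
\end{definition}

\begin{remark}
Write the product in $\ZZ_3\wr\ZZ_N$ as $(f,u)(g,v)=(f+g(\cdot-u),u+v)$. Then $\Lambda(K,m)$ is the Cayley graph of this group with respect to the elements $(0,v)$ for $v\neq0$, the elements $(\delta_v,v)$ for $0\leq v\leq m$, and their inverses. Generators coupling a switch with a displacement also occur in the description of Diestel--Leader graphs as Cayley graphs of lamplighter groups \cite{Wo}.
\end{remark}

The first coordinate of a closed walk of length $2h$ in $\Lambda(K,m)$ satisfies the assumptions of Section 3 with $V=\ZZ_N$, and we use the terminology of that section. An up-step at $v$ takes the cursor from some $u\Rightarrow v$ to $v$. A down-step at $v$ takes it from $v$ to some $u\Rightarrow v$. Three observations follow:
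\begin{itemize}
\item[(a)] if a regular up-step at $v$ is immediately followed by an up-step at $v'$, then $v\to v'$;
\item[(b)] if a regular down-step at $v$ is immediately followed by a down-step at $v'$, then $v'\to v$;
\item[(c)] a regular up-step is never immediately followed by a down-step, since the latter would be at the same lamp.
\end{itemize}

\begin{proposition}\label{PropDist}
Let $x=(f,u)$ and $y=(g,u')$. Let $P$ and $M$ be the sets on which $g-f$ equals $1$ and $-1$ respectively, and let $k=|P|+|M|$. Then
$$
k\leq d(x,y)\leq k+2K+1 .
$$
If $P$ and $M$ are both winding, then $d(x,y)\leq k+1$.
\end{proposition}

\begin{proof}
An edge changes at most one lamp, so $d(x,y)\geq k$.

Suppose $z\Rightarrow a_1\to\cdots\to a_j$. Starting with the cursor at $z$, we can perform consecutive up-steps at $a_1,\ldots,a_j$. Starting with the cursor at $a_j$, we can perform consecutive down-steps at $a_j,\ldots,a_1$ and finish at $z$. By Lemma \ref{LemCircle}(2), $P$ and $M$ split into at most $2K$ directed paths in total. We process each of them after at most one move, and use a last move to reach $u'$. This gives the upper bound.

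If both sets are winding, use Lemma \ref{LemCircle}(3) to list $P$ from $u$ and $M$ from $u'$. Process $P$, make at most one move, and process $M$, finishing at $u'$.
\end{proof}

\begin{proposition}\label{PropWind}
Consider a closed walk of length $2h$ in $\Lambda(K,m)$, an integer $w\geq0$, and an interval $I=(a,b]$ with $b-a=2w+2\leq h$. Assume that:
\begin{enumerate}
\item all steps of $I$ are regular up-steps, and all steps of $I+h$ are regular;
\item $\o_t\leq w$ for $a\leq t\leq b$.
\end{enumerate}
Then there is a closed directed walk in $\ZZ_N$, of positive length at most $4w+2$, all of whose vertices are lamps of steps in $I\cup(I+h)$.
\end{proposition}

\begin{proof}
Split $I$ into two intervals of $w+1$ steps. By Lemma \ref{LemTwin}, each of them contains a step whose twin lies in the translate of that interval by $h$. We obtain steps $i<j$ in $I$ with twins $i^*<j^*$ in $I+h$.

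By (a), the steps from $i$ to $j$ give a directed walk from $v(i)$ to $v(j)$. The steps from $i^*$ to $j^*$ are regular and the last one is a down-step, so by (c) all of them are down-steps. By (b), they give a directed walk from $v(j^*)=v(j)$ to $v(i^*)=v(i)$. Each of the two walks has between $1$ and $2w+1$ arcs.
\end{proof}

\section{Absence of long geodesic cycles}

We now prove the main result. Proposition \ref{PropWind} is applied twice. The first application shows that the changed lamps wind around the circle, which improves the bound on the waste. The second, with the improved bound, yields a closed directed walk that is too short to exist.

\begin{theorem}\label{ThmMain}
Let $e\geq0$ and $m\geq1$ be integers, and let $K=4e+11$. Then the Cayley graph $\Lambda(K,m)$ has diameter at least $Km$, and
$$
\ell_e(\Lambda(K,m))<3\cdot10^6\,(e+1)^3 .
$$
\end{theorem}

\begin{remark}\label{RemDeg}
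We have not optimized the constant. The degree of $\Lambda(K,m)$ grows with $m$, and for Cayley graphs this is unavoidable. Indeed, a closed walk that is not geodesic splits along a shortcut into two shorter closed walks, so the relations of length at most $\ell_0$ present the group. Hence only finitely many Cayley graphs satisfy given bounds on the degree and on $\ell_0$. We do not determine how slowly $\ell_0$ can grow in bounded degree; Theorem \ref{ThmFour} gives $O(\sqrt D)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The bound on the diameter follows from Proposition \ref{PropDist}. Let $(x_t)$ be an $(e+1)$-antipodal closed walk of length $2h$. By Proposition \ref{PropDist}, all its windows satisfy
$$
\o_t\leq (2K+1)+(e+1)=9e+24=:w .
$$
If the sets $P$ and $M$ of the pair $(x_t,x_{t+h})$ are both winding, the same proposition gives
\begin{equation}\label{EqSmall}
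\o_t\leq e+2 .
\end{equation}
Let $n=(4w+3)(2w+2)$. We will prove
\begin{equation}\label{EqGoal}
h<(6w+4)(2n+1).
\end{equation}
This suffices by Lemma \ref{LemEven}. Indeed, the right-hand side is a cubic polynomial in $w\leq24(e+1)$ with positive coefficients, and its value at $w=24$ is $148\cdot9901<1.5\cdot10^6$. Assume from now on that \eqref{EqGoal} fails.

We first find a long run of up-steps. Call $t$ bad if step $t$ or step $t+h$ is not regular. By Lemma \ref{LemIrr}, the bad integers occupy at most $6w+4$ residues modulo $h$. Hence there are $2n$ consecutive integers that are not bad. By (c), among the corresponding steps all down-steps precede all up-steps, so $n$ consecutive ones have the same type. Reversing the walk exchanges the two types. We may therefore assume that there is an interval $R$ of $n$ regular up-steps such that all steps of $R+h$ are regular.

Divide $R$ into three consecutive intervals $J_1$, $I$, $J_2$, where $I=(a,b]$ has $2w+2$ steps and each of $J_1,J_2$ has $(2w+1)(2w+2)$ steps.

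We claim that for $r=1,2$ there is a winding set $A_r$ of lamps, each of which has its up-step in $J_r$ and its down-step in $J_r+h$. By Lemma \ref{LemTwin}, at most $w$ steps of $J_r$ have their twin outside $J_r+h$, and at most $w$ steps of $J_r+h$ have their twin outside $J_r$. Cut $J_r$ into $2w+1$ intervals of $2w+2$ steps. For one of them, say $B$, none of these exceptional steps lies in $B\cup(B+h)$. Let $A_r$ be the set of lamps of the steps in $B\cup(B+h)$. It is winding by Proposition \ref{PropWind}. Each of its lamps has one step in $J_r$, which is an up-step, and the other in $J_r+h$. This proves the claim.

Now let $a\leq t\leq b$. As $n\leq h$, the window $W_t$ contains $J_2$ and $J_1+h$, so it is disjoint from $J_2+h$ and $J_1$. Between $x_t$ and $x_{t+h}$, the lamps of $A_2$ therefore increase by $1$ and the lamps of $A_1$ decrease by $1$. Thus $P\supseteq A_2$ and $M\supseteq A_1$ are winding, and \eqref{EqSmall} holds for $a\leq t\leq b$.

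Finally, apply Proposition \ref{PropWind}, with $e+2$ in place of $w$, to the first $2e+6$ steps of $I$. We obtain a closed directed walk of positive length at most $4e+10<K$. This contradicts Lemma \ref{LemCircle}(1).
\end{proof}

Taking $e=0$ and letting $m$ grow, we obtain the following.

\begin{corollary}\label{CorMain}
There is no function $g$ tending to infinity such that every finite vertex-transitive graph of diameter $D\geq2$ contains a geodesic cycle of length at least $g(D)$.
\end{corollary}

\subsection{Errors comparable to the diameter}

Theorem \ref{ThmMain} says nothing about errors much larger than $D^{1/3}$. To handle all errors $o(D)$ we use symmetric groups.

Let $n\geq9$. For linear orders $x,y$ on $\{1,\ldots,n\}$, let $\kappa(x,y)$ be the number of pairs that they order differently. Let $\tau(x,y)$ be the number of triples whose maxima with respect to $x$ and $y$ differ. Define a metric by
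$$
\rho=n\kappa+\tau .
$$
It is an instance of the weighted Kendall distance with monotone weights \cite{FMT} and of the weighted top-difference distance \cite{ACP}. Let $X_n$ be the graph in which two distinct orders are adjacent if $\rho\leq n^2$. Relabelling preserves $\rho$ and acts simply transitively, so $X_n$ is a Cayley graph of the symmetric group.

A \textbf{swap} exchanges two consecutive elements of an order. If $p$ elements lie below them, it reverses one pair and changes the maxima of $p$ triples. We give it the \textbf{weight} $n+p$, which lies in $[n,2n]$. The first claim of the next lemma is known in the theory of these distances, and we include its short proof.

\begin{lemma}\label{LemSort}
Any two orders $x,y$ are joined by a sequence of swaps of total weight $\rho(x,y)$. Moreover,
$$
\rho/n^2\leq d\leq\rho/n^2+3,
$$
and the diameter $D$ of $X_n$ satisfies $n/2\leq D\leq n$.
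\end{lemma}

\begin{proof}
Starting from $x$, raise the largest element of $y$ to the top, then raise the second largest to the second place, and so on. The first element of a pair or triple to be raised is its maximum in $y$, and it stays above the other elements afterwards. So each pair is swapped at most once and the maximum of each triple changes at most once. Hence the total weight is $\rho(x,y)$.

The inequality $d\geq\rho/n^2$ is clear. Cutting the sequence of swaps greedily into pieces of weight at most $n^2$ gives $d\leq\rho/(n^2-2n)+1$. The maximum of $\rho$ is attained at opposite orders and equals $n\binom n2+\binom n3=n(n-1)(2n-1)/3\leq 2n^3/3$. Therefore $\rho/(n^2-2n)-\rho/n^2\leq2$, and $2n/3-1\leq D\leq2n/3+3$.
\end{proof}

\begin{lemma}\label{LemColor}
Suppose the $E$ edges of a simple graph on $n$ vertices (not necessarily connected) are colored, with each color used at most $s$ times. If $E\geq n\sqrt{2s}$, then at least $E^2/(8n)$ unordered pairs of edges share a vertex and have different colors.
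\end{lemma}

\begin{proof}
Assign to each vertex $v$ a color that is most frequent among its edges, and let $\mu(v)$ be the number of its edges of other colors. Let $V_c$ be the set of vertices assigned the color $c$. At most $\min\{s,|V_c|^2/2\}\leq|V_c|\sqrt{s/2}$ edges of color $c$ lie inside $V_c$. Summing over $c$ accounts for at most $E/2$ edges, so $\sum_v\mu(v)\geq E/2$. Each edge at $v$ differs in color from at least $\mu(v)$ edges at $v$, which gives at least $\mu(v)^2/2$ pairs at $v$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{theorem}\label{ThmPerm}
Let $D$ be the diameter of $X_n$. For all integers $0\leq e\leq D$,
$$
\ell_e(X_n)\leq160\sqrt{D(e+1)} .
$$
\end{theorem}

\begin{proof}
Let $(x_t)$ be an $(e+1)$-antipodal closed walk of length $2h$, and let $\eta=e+4$. We will show that $h\leq28\sqrt{n\eta}$. As $n\leq2D$ and $\eta\leq4(e+1)$, the theorem then follows from Lemma \ref{LemEven}. Since $\eta\leq2n$, we may assume $h\geq8\eta$.

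Replace each step by a sequence of swaps as in Lemma \ref{LemSort}. The weight of a window is at most $hn^2$, while $\rho(x_t,x_{t+h})\geq(h-\eta)n^2$. The difference between the two, which is at most $\eta n^2$, is a sum of non-negative contributions of pairs and triples. A pair swapped more than once in the window contributes at least $2n$. A triple whose maximum changes more than once contributes at least $1$. Consequently:
\begin{enumerate}
\item in each window, at most $\eta n/2$ pairs are swapped more than once;
\item at most $2\eta n^2$ triples change their maximum three or more times along the closed walk, since each of them does so at least twice in $W_0$ or in $W_h$.
\end{enumerate}

Let $r=\lfloor h/(8\eta)\rfloor\geq h/(16\eta)$. Choose integers $0=t_0<\cdots<t_r=h$ with consecutive differences at most $16\eta$. As $\tau\leq n\kappa$, we have
$$
\kappa(x_0,x_h)\geq n(h-\eta)/2\geq7nh/16 .
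$$
Among the pairs ordered differently by $x_0$ and $x_h$, discard those swapped more than once in one of the $2r$ windows $W_{t_j}$, $W_{t_j+h}$ with $0\leq j<r$. By (1), we discard at most $r\eta n\leq nh/8$ pairs. The remaining ones form a graph on $\{1,\ldots,n\}$ with $E\geq nh/4$ edges.

Each remaining pair is swapped exactly twice, once in each of the $2r$ windows. Hence there is a single $j$ such that it is swapped once in $(t_{j-1},t_j]$ and once in $(t_{j-1}+h,t_j+h]$. Give it the color $j$. A step contains at most $n$ swaps, so each color is used at most $s=16\eta n$ times.

Suppose $\{a,b\}$ and $\{a,c\}$ have different colors. Their swaps alternate along the closed walk, so all four combinations of the orders of these two pairs occur. In particular $a$ lies above both $b$ and $c$ at some time, and both $b<a<c$ and $c<a<b$ occur. Thus each of $a,b,c$ is the maximum of $\{a,b,c\}$ at some time, and this triple is counted in (2). A triple arises from at most three pairs of edges.

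By Lemma \ref{LemColor}, either $E<n\sqrt{32\eta n}$ or $E^2/(8n)\leq6\eta n^2$. As $E\geq nh/4$, both alternatives give $h^2\leq768\,n\eta$.
\end{proof}

\begin{corollary}
Every ultralimit of the graphs $X_n$, rescaled to diameter $1$, along a non-principal ultrafilter is a homogeneous geodesic space containing no isometrically embedded circle.
\end{corollary}

\begin{proof}
Homogeneity and the existence of geodesics pass to the ultralimit. Suppose it contains an isometric circle of length $\lambda\in(0,2]$. Choose $k\geq7$ equally spaced points on the circle, and join consecutive representatives in $X_n$ by geodesics. Along the ultrafilter, this gives closed walks of length $(\lambda+o(1))D$ that are almost geodesic with error $(2\lambda/k+o(1))D$. Theorem \ref{ThmPerm} yields $\lambda\leq160\sqrt{2\lambda/k}$, which is false for large $k$.
\end{proof}

\subsection{Example of degree four}

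For odd $q\geq3$, let $Y_q$ be the standard Cayley graph of $\ZZ_q\wr\ZZ_q$. Its vertices are the pairs $(f,u)$ with $f\colon\ZZ_q\to\ZZ_q$ and $u\in\ZZ_q$. An edge changes either $u$ or $f(u)$ by $\pm1$, so $Y_q$ is $4$-regular. Here the argument is simpler, and rests on the fact that an odd cycle has no antipodal vertices.

\begin{theorem}\label{ThmFour}
Let $D$ be the diameter of $Y_q$. Then $D\geq q(q-1)/2$, and for all $e\geq0$,
$$
\ell_e(Y_q)\leq5(e+2)q\leq9(e+2)\sqrt D .
$$
\end{theorem}

\begin{proof}
Changing every lamp by $(q-1)/2$ takes at least $q(q-1)/2\geq q^2/3$ steps. This gives the bound on $D$ and the last inequality.

Let $(x_t)$ be an $\e$-antipodal closed walk of length $2h$, where $\e=e+1$. For a window, let $n_v$ be the number of its steps that change lamp $v$, and let $c=h-\sum_vn_v$. Let $\Delta_v\leq\min\{n_v,(q-1)/2\}$ be the distance in the cycle $\ZZ_q$ between the initial and final states of lamp $v$.

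We can join the endpoints of the window by setting each lamp optimally while the cursor follows its original route. Alternatively, the cursor can visit all lamps and reach its destination in at most $3q/2$ steps. Each of these paths has length at least $h-\e$, so
\begin{equation}\label{EqFour}
\sum_v(n_v-\Delta_v)\leq\e,\qquad c\leq3q/2+\e .
\end{equation}
In particular, at most $3q+2\e$ steps of the closed walk change no lamp.

The states of lamp $v$ trace a closed walk in the cycle $\ZZ_q$. Let $N_v$ be its number of non-stationary steps. We distinguish two cases according to its winding number.
\begin{itemize}
\item If the winding number is non-zero, then $N_v\geq q$. The lamp contributes at least $N_v-(q-1)\geq N_v/q$ in total to the sums in \eqref{EqFour} for $W_0$ and $W_h$. Such lamps therefore account for at most $2\e q$ steps.
\item If the winding number is zero, lift the states to a $2h$-periodic function $g\colon\ZZ\to\ZZ$, and let $\varphi(t)=g(t+h)-g(t)$. Then $\varphi(t+h)=-\varphi(t)$ and $|\varphi(t+1)-\varphi(t)|\leq2$, so $|\varphi(t)|\leq1$ for some $t$. Applying \eqref{EqFour} to $W_t$ and $W_{t+h}$ gives $N_v\leq2(\e+1)$. Such lamps account for at most $2(\e+1)q$ steps.
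\end{itemize}
Altogether $2h\leq(4\e+5)q+2\e\leq5(\e+1)q$, and Lemma \ref{LemEven} concludes the proof.
\end{proof}

\end{document}
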